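\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage[letterpaper,nomarginpar]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Leb}{Leb}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[The kinetic selection principle without traces]{A proof without traces of the kinetic selection principle for vector fields of unit norm}
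\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochard and Pegon proved that a planar vector field which takes its values in the unit sphere of a $C^1$ norm of power type $p$ and solves a certain kinetic equation is locally $\frac{1}{p-1}$-H\"older continuous away from isolated vortices. We give a short and self-contained proof of their theorem. The simplest earlier proof we know of, by Lamy, Lorent and Peng, reduces it to the euclidean theorem of Jabin, Otto and Perthame, which rests on the construction of traces along lines. We use neither that theorem nor traces. Instead we show, by comparing three signs, that when two characteristics cross, almost every other characteristic passes through the crossing point. The argument covers all strictly convex $C^1$ norms, and in particular it reproves the euclidean theorem.
\end{abstract}

\maketitle
\tableofcontents

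\section*{Preliminaries and notations}
Throughout, $\Omega\subset\R^2$ is open, $\abs{\cdot}$ is the euclidean norm and $D_r(x)$ is the open euclidean disc of center $x$ and radius $r$. We write $a^\perp=(-a_2,a_1)$ and $a\wedge b=a^\perp\cdot b=\det(a,b)$. A second norm $\norm{\cdot}$ is given, with closed unit ball $B$ and dual norm $\norm{\xi}_\star=\max_{a\in B}\xi\cdot a$, and we set $B^\perp=\{a^\perp : a\in B\}$. The outer euclidean unit normal to a convex body $C$ with $C^1$ boundary is denoted by $n_C$.

Vector fields are Borel maps, defined at every point. For a bounded field $u$ on $\Omega$, $\Leb(u)$ is the set of points $x$ such that the mean of $\abs{u-u(x)}$ over $D_r(x)$ tends to $0$ with $r$. By Lebesgue's theorem $\Omega\setminus\Leb(u)$ is negligible, so $\Leb(u)$ is dense in $\Omega$.

\section{Introduction}
The purpose of this note is to simplify the proof of the regularity theorem of Bochard and Pegon \cite{BP}. Let us first recall its euclidean model, which Jabin, Otto and Perthame \cite{JOP} obtained while studying the zero-energy states of a line-energy Ginzburg--Landau functional.

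\begin{thm}[Jabin, Otto, Perthame]\label{thm:JOP}
Suppose that $m\colon\Omega\to\Sp^1$ solves $s^\perp\cdot\nabla\indic_{\{m\cdot s>0\}}=0$ in $\mathcal D'(\Omega)$ for each $s\in\Sp^1$. Then $m$ is locally Lipschitz away from a locally finite set, and in every convex neighborhood of a point $O$ of this set, $m$ is almost everywhere equal to one of the two fields $\pm\frac{x-O}{\abs{x-O}}$.
\end{thm}

The equation is a weak way of saying that $m$ is constant along characteristic lines. Among curl-free unit fields it therefore excludes those which jump across a curve. Bochard and Pegon found the corresponding selection principle for other norms. Two definitions are needed to state it.

\begin{df}
The norm $\norm{\cdot}$ is \emph{of power type $p$} if, for some $K>0$,
\begin{equation}\label{eq:type}
\forall a,b\in\partial B,\qquad \norm*{\frac{a+b}{2}}\leq 1-K\norm{a-b}^p.
\end{equation}
\end{df}
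In other words, its modulus of convexity is at least $K\delta^p$. Such a norm is strictly convex, and one always has $p\geq2$ (see \cite{Nordlander}).

\begin{df}
The \emph{vortex} of the norm $\norm{\cdot}$ is the field $V_B=\nabla\norm{\cdot}_\star$.
\end{df}

Here is the result we prove. The main theorem of \cite{BP} is the case of a norm of power type $p$. The extension to strictly convex norms is due to Lamy, Lorent and Peng \cite{LLP}.

\begin{thm}\label{thm:main}
Assume that $\norm{\cdot}$ is strictly convex and that $\partial B$ is a $C^1$ submanifold. Let $m\colon\Omega\to\partial B$ be a Borel vector field such that
\begin{equation}\label{eq:kinetic}
\forall s\in\partial B^\perp,\qquad n_{B^\perp}(s)^\perp\cdot\nabla\indic_{\{m\cdot s>0\}}=0\quad\text{in }\mathcal D'(\Omega).
\end{equation}
Then there is a set $S$, locally finite in $\Omega$, with the following properties.
\begin{enumerate}
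\item[(i)] For each $O\in S$ there is $\alpha\in\{-1,1\}$ such that, in every convex neighborhood of $O$ in $\Omega$,
\[
m(x)=\alpha V_B(x-O)\quad\text{almost everywhere.}
\]
\item[(ii)] After modification on a negligible set, $m$ is continuous in $\Omega\setminus S$. If the norm is of power type $p$, then $m$ is locally $\frac1{p-1}$-H\"older continuous in $\Omega\setminus S$.
\end{enumerate}
\end{thm}

Let us describe the earlier proofs. The one in \cite{BP} adapts the method of \cite{JOP}. It begins with an averaging formula, which recovers $m$ from the functions $\indic_{\{m\cdot s>0\}}$, and with a sign relation between the values of $m$ at two Lebesgue points. The trace of $m$ on an arbitrary segment is then constructed, and the sign relation is extended to traces. The trace on a characteristic is shown to be constant up to sign, and finally three characteristics are compared where they cross. The proof in \cite{LLP} is more direct, as it reduces the problem to the euclidean case, but it then invokes Theorem~\ref{thm:JOP}. Goldman, Merlet, Pegon and Serfaty \cite{GMPS} have another approach to the euclidean case, through Sobolev regularity and Ginzburg--Landau estimates. Ignat \cite{Ignat} gave a short proof of Lipschitz regularity for unit gradient fields, under the different hypothesis that the potential is differentiable everywhere, which leaves no room for vortices.

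We borrow three ideas from these works. The reduction to a field valued in $\Sp^1$ comes from \cite{LLP}. The sign relation (Proposition~\ref{prop:sign}) comes from \cite{JOP} and is also used in \cite{BP}. So does the final alternative, according to whether two characteristics meet nearby or far away. All three are proved below.

What is new is the proof of Proposition~\ref{prop:crossing}, which leads directly from the sign relation to the vortex. Suppose that two characteristics cross at $O$. Approaching $O$ from the four sectors they bound, we find that the field has a limit value in each of four closed sectors. On the other hand, a third characteristic which misses $O$ confines all these limit values to a half-plane, and this half-plane misses one of the sectors. Since the field is only evaluated at Lebesgue points, we need no averaging formula, no trace, and no invariance along characteristics.

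The note has two further sections. Section~\ref{sec:normal} contains the two facts about the norm that we use, and Section~\ref{sec:kinetic} is the proof of Theorem~\ref{thm:main}.

\section{Normal field and vortices}\label{sec:normal}
From now on $B$ is strictly convex and $\partial B$ is $C^1$. For each $\xi\neq0$, the linear form $a\mapsto\xi\cdot a$ then attains its maximum over $B$ at exactly one point, which is characterized by $n_B(a)=\xi/\abs{\xi}$. Thus $n_B\colon\partial B\to\Sp^1$ is an odd continuous bijection, hence a homeomorphism. The gradient of a support function at $\xi$ is the maximizer whenever the latter is unique \cite[Corollary~23.5.3 and Theorem~25.1]{Rockafellar}, so that
\begin{equation}\label{eq:vortex}
\forall \xi\neq0,\qquad V_B(\xi)=n_B^{-1}\left(\frac{\xi}{\abs{\xi}}\right).
\end{equation}

\subsection{Orientation}
The first fact is that the normal field preserves orientation.

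\begin{lem}\label{lem:orientation}
For all $a,b\in\partial B$, the numbers $a\wedge b$ and $n_B(a)\wedge n_B(b)$ are both positive, both negative or both zero.
\end{lem}
\begin{proof}
Both vanish if $b=\pm a$. Otherwise set $\xi=n_B(a)$ and $\eta=n_B(b)$. Since $\pm b\in B$ and $a$ is the only maximizer for $\xi$, we have $\abs{\xi\cdot b}<\xi\cdot a$. Likewise $\abs{\eta\cdot a}<\eta\cdot b$. The product rule for determinants gives
\[
(\xi\wedge\eta)(a\wedge b)=(\xi\cdot a)(\eta\cdot b)-(\xi\cdot b)(\eta\cdot a)>0.\qedhere
\]
\end{proof}

\subsection{Modulus of convexity}
The second fact is the classical duality between convexity and smoothness, see \cite[Section~1.e]{LT} or \cite{BP}. It is the only place where the exponent $p$ plays a role.

\begin{lem}\label{lem:holder}
If the norm is of power type $p$, then $n_B^{-1}$ is $\frac1{p-1}$-H\"older continuous on $\Sp^1$.
\end{lem}
\begin{proof}
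Let $\xi=n_B(a)$ and $\eta=n_B(b)$ with $a\neq b$. We have $\xi\cdot a=\norm{\xi}_\star$, and $\xi\cdot\frac{a+b}2\leq\norm{\xi}_\star(1-K\norm{a-b}^p)$ by \eqref{eq:type}. Hence $\xi\cdot(a-b)\geq 2K\norm{\xi}_\star\norm{a-b}^p$. Adding the same inequality with $a$ and $b$ exchanged, we get
\[
2K\left(\norm{\xi}_\star+\norm{\eta}_\star\right)\norm{a-b}^p\leq(\xi-\eta)\cdot(a-b)\leq\norm{\xi-\eta}_\star\norm{a-b}.
\]
All norms on $\R^2$ being equivalent, this yields $\abs{a-b}^{p-1}\leq C\abs{\xi-\eta}$, where $C$ depends only on the norm.
\end{proof}

\section{Kinetic formulation}\label{sec:kinetic}
Let $m$ be as in Theorem~\ref{thm:main}. We work with the field
\[
u:=n_B\circ m\colon\Omega\to\Sp^1,
\]
and for $x\in\Leb(u)$ we call the line $L_x:=x+\R u(x)$ the \emph{characteristic} of $x$.

\subsection{Conservation of signs}
The kinetic equation is used only once, to obtain the following relation.

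\begin{prop}\label{prop:sign}
Let $U\subset\Omega$ be open and convex. For all $x,y\in U\cap\Leb(u)$,
\begin{equation}\label{eq:sign}
\bigl[u(x)\wedge(y-x)\bigr]\,\bigl[u(y)\wedge(y-x)\bigr]\geq0.
\end{equation}
\end{prop}
\begin{proof}
We may assume $x\neq y$. Set $\xi=\frac{y-x}{\abs{y-x}}$, $b=n_B^{-1}(\xi)$ and $s=b^\perp$. Then $n_{B^\perp}(s)^\perp=-\xi$, and $m\cdot s=b\wedge m$ has the sign of $\xi\wedge u$ by Lemma~\ref{lem:orientation}. So \eqref{eq:kinetic} reads
\[
\xi\cdot\nabla\indic_E=0\quad\text{in }\mathcal D'(\Omega),\qquad\text{where }E:=\{\xi\wedge u>0\}.
\]
If $r$ is small and $\varphi\in C_c^\infty(D_r(0))$, the function $t\mapsto\int_E\varphi(z-x-t(y-x))\diff z$ therefore has zero derivative on $[0,1]$. It follows that $E\cap D_r(y)$ is a translate of $E\cap D_r(x)$, up to a negligible set. In particular these two sets have the same measure.

At a point $z\in\Leb(u)$, the set $\{\abs{u-u(z)}\geq c\}$ has density $0$ for every $c>0$, by Markov's inequality. Hence $E$ has density $1$ at $z$ if $\xi\wedge u(z)>0$, and density $0$ if $\xi\wedge u(z)<0$. Consequently $\xi\wedge u(x)$ and $\xi\wedge u(y)$ cannot have strictly opposite signs.
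\end{proof}

Suppose in addition that $L_x$ and $L_y$ meet at a single point $O$, and write $x=O+t_xu(x)$ and $y=O+t_yu(y)$. The left-hand side of \eqref{eq:sign} then equals $t_xt_y\,(u(x)\wedge u(y))^2$, so that
\begin{equation}\label{eq:sameside}
t_xt_y\geq0.
\end{equation}

\subsection{Crossing characteristics}
We come to the main step.

\begin{prop}\label{prop:crossing}
Let $U\subset\Omega$ be open and convex, and let $x,y\in U\cap\Leb(u)$. Assume that $L_x\cap L_y=\{O\}$ with $O\in U\setminus\{x,y\}$. Then there is $\alpha\in\{-1,1\}$ such that
\begin{equation}\label{eq:radial}
u(z)=\alpha\,\frac{z-O}{\abs{z-O}}\quad\text{for almost every }z\in U.
\end{equation}
\end{prop}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=latex,scale=1]
\fill[black!10] (0,0) rectangle (-1.9,1.9);
\draw (-2,0)--(3.4,0) node[right]{$L_x$};
\draw (0,-0.5)--(0,3) node[above]{$L_y$};
\draw (-2,0.55)--(3.4,1.9) node[right]{$L_z$};
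\draw[->,very thick] (2,0)--(2.7,0);
\draw[->,very thick] (0,2)--(0,2.7);
\draw[->,very thick] (1.8,1.5)--(2.48,1.67);
\draw[dashed] (-0.35,0.25)--(2,0);
\draw[dashed] (-0.35,0.25)--(0,2);
\draw[dashed] (-0.35,0.25)--(1.8,1.5);
\fill (0,0) circle (1.3pt) node[below left]{$O$};
\fill (2,0) circle (1.3pt) node[below]{$x$};
\fill (0,2) circle (1.3pt) node[right]{$y$};
\fill (1.8,1.5) circle (1.3pt) node[above]{$z$};
\fill (-0.35,0.25) circle (1.3pt) node[left]{$w_k$};
\node at (-1.4,1.45) {$Q$};
\end{tikzpicture}
\caption{If $L_z$ misses $O$, no value of $u(w_k)$ is compatible with $x$, $y$ and $z$.}
\label{fig:crossing}
\end{figure}

\begin{proof}
Take $O$ as the origin. Then $x$ and $y$ are nonzero multiples of $u(x)$ and $u(y)$, and they form a basis of $\R^2$. Let $z\in U\cap\Leb(u)$ lie outside $L_x\cup L_y$, so that
\[
z=\lambda x+\mu y\quad\text{with }\lambda\mu\neq0.
\]
We claim that $u(z)\wedge z=0$. Suppose not. Changing $u$ into $-u$ affects neither \eqref{eq:sign} nor the characteristics, so we may assume that $u(z)\wedge z>0$. The set
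\[
Q:=\{w\in\R^2:\ \lambda\,u(x)\wedge w>0,\ \ \mu\,u(y)\wedge w>0\}
\]
is one of the four open sectors bounded by $L_x$ and $L_y$ (see Figure~\ref{fig:crossing}). Choose points $w_k\in Q\cap U\cap\Leb(u)$ tending to $0$. Passing to a subsequence, we may assume that $u(w_k)\to e\in\Sp^1$. Since $u(x)\wedge x=u(y)\wedge y=0$, we have for large $k$
\[
\lambda\,u(x)\wedge(x-w_k)<0,\qquad \mu\,u(y)\wedge(y-w_k)<0,\qquad u(z)\wedge(z-w_k)>0.
\]
By \eqref{eq:sign}, these inequalities remain true in the weak sense when $u(x)$, $u(y)$ and $u(z)$ are replaced by $u(w_k)$. Letting $k\to\infty$, we obtain
\[
\lambda\,e\wedge x\leq0,\qquad \mu\,e\wedge y\leq0,\qquad e\wedge z\geq0.
\]
The third quantity is the sum of the first two, so all three vanish. Thus the unit vector $e$ is parallel to both $x$ and $y$, which is absurd. This proves the claim.

We now know that $L_z\cap L_x=\{0\}$. Write $z=t_zu(z)$ and $x=t_xu(x)$. These two coefficients are nonzero, so by \eqref{eq:sameside} they have the same sign. Hence $u(z)=\alpha z/\abs{z}$, where $\alpha$ is the sign of $t_x$ and does not depend on $z$.
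\end{proof}

\subsection{The regularity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the set of points $O\in\Omega$ such that \eqref{eq:radial} holds in some neighborhood of $O$, for some $\alpha\in\{-1,1\}$.

\medskip
\noindent\textbf{Step 1:} Singular points.
Let $O\in S$ and let $U\subset\Omega$ be a convex neighborhood of $O$. The boundary of a convex set is negligible, so we may assume that $U$ is open. Close to $O$, choose two Lebesgue points at which \eqref{eq:radial} holds and which are not aligned with $O$. Their characteristics cross at $O$. By Proposition~\ref{prop:crossing}, \eqref{eq:radial} holds in the whole of $U$, necessarily with the same $\alpha$. Applying the odd map $n_B^{-1}$ and using \eqref{eq:vortex}, we get (i).

The field in \eqref{eq:radial} is continuous away from $O$, whereas $u$ has no continuous representative near a point of $S$. Hence $U\cap S=\{O\}$. Every open disc in $\Omega$ thus contains at most one point of $S$, and $S$ is locally finite.

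\medskip
\noindent\textbf{Step 2:} Regularity outside $S$.
Let $D_{2r}(x_0)\subset\Omega\setminus S$. We show that
\begin{equation}\label{eq:lip}
\forall x,y\in D_r(x_0)\cap\Leb(u),\qquad \abs{u(x)-u(y)}\leq\frac{\abs{x-y}}{r}.
\end{equation}
Assume first that $y\notin L_x$ and $x\notin L_y$. If the two characteristics are parallel, then $u(y)=\pm u(x)$ and $u(x)\wedge(y-x)\neq0$, so \eqref{eq:sign} gives $u(y)=u(x)$. Otherwise they meet at a single point $O\notin\{x,y\}$. This point is not in $D_{2r}(x_0)$, since Proposition~\ref{prop:crossing} would then put it in $S$. Writing $x=O+t_xu(x)$ and $y=O+t_yu(y)$, we therefore have $\abs{t_x},\abs{t_y}\geq r$, and $t_xt_y\geq r^2$ by \eqref{eq:sameside}. Hence
\[
\abs{x-y}^2=(t_x-t_y)^2+t_xt_y\abs{u(x)-u(y)}^2\geq r^2\abs{u(x)-u(y)}^2.
\]
Lines are negligible, so by Fubini's theorem we have proved the inequality in \eqref{eq:lip} for almost every pair of points of $D_r(x_0)$. Given any two Lebesgue points $x,y$ in this disc, we average it over $D_\varepsilon(x)\times D_\varepsilon(y)$ and let $\varepsilon\to0$. This gives \eqref{eq:lip}.

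It follows that the restriction of $u$ to $\Leb(u)\setminus S$ extends to a locally Lipschitz map $\Omega\setminus S\to\Sp^1$. Since $m=n_B^{-1}\circ u$, assertion (ii) follows from the continuity of $n_B^{-1}$ and from Lemma~\ref{lem:holder}.
\end{proof}

\begin{rmk}
For a norm of power type $p$, the proof gives $\abs{m(x)-m(y)}\leq C(\abs{x-y}/r)^{\frac1{p-1}}$ in $D_r(x_0)$ whenever $D_{2r}(x_0)\subset\Omega\setminus S$, with $C$ depending only on the norm. Bochard and Pegon \cite{BP} show on the example of $V_B$ that this exponent is optimal. For the euclidean norm $u=m$, so Section~\ref{sec:normal} is not needed and Section~\ref{sec:kinetic} alone is a complete proof of Theorem~\ref{thm:JOP}.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{BP}
P.~Bochard and P.~Pegon,
\emph{A kinetic selection principle for curl-free vector fields of unit norm},
Comm. Partial Differential Equations \textbf{42} (2017), 1375--1402. arXiv:1701.02931.

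\bibitem{GMPS}
M.~Goldman, B.~Merlet, M.~Pegon and S.~Serfaty,
\emph{Compactness and structure of zero-states for unoriented Aviles--Giga functionals},
J. Inst. Math. Jussieu \textbf{23} (2024), 941--982.

\bibitem{Ignat}
R.~Ignat,
\emph{A short proof of the $\mathcal C^{1,1}$ regularity for the eikonal equation},
arXiv:2409.05204 (2024).

\bibitem{JOP}
P.-E.~Jabin, F.~Otto and B.~Perthame,
\emph{Line-energy Ginzburg--Landau models: zero-energy states},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 187--202.

\bibitem{LLP}
X.~Lamy, A.~Lorent and G.~Peng,
\emph{On a generalized Aviles--Giga functional: compactness, zero-energy states, regularity estimates and energy bounds},
arXiv:2203.05418 (2022).

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach spaces II: Function spaces},
Springer, 1979.

\bibitem{Nordlander}
G.~Nordlander,
\emph{The modulus of convexity in normed linear spaces},
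Ark. Mat. \textbf{4} (1960), 15--17.

\bibitem{Rockafellar}
R.~T.~Rockafellar,
\emph{Convex analysis},
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
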